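\documentclass[twocolumn,aps,pra,amssymb]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\,\mathrm{E}}
\newcommand{\rbf}{\mathbf{r}}
\newcommand{\kbf}{\mathbf{k}}
\newcommand{\nbf}{\mathbf{n}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\qbf}{\mathbf{q}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\dbf}{\mathbf{d}}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\thbf}{\bm{\theta}}
\newcommand{\xibf}{\bm{\xi}}

\begin{document}

\title{Exact removal of platform rotation from a strapdown quantum gravity gradiometer for map-matching navigation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cold-atom gravity gradiometer can supply position fixes only if its signal can be told apart from the centrifugal effect of the vehicle's rotation.
Lellouch and Holynski found that resolving $10\E$ calls for rotation rates below $7\times10^{-5}\,\mathrm{s^{-1}}$ and angular accelerations below $7\times10^{-4}\,\mathrm{s^{-2}}$. Known remedies rely on a gyroscope or on a model of the motion.
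We show that the atoms carry enough information to remove the rotation exactly.
If they leave small sources at the first pulse and are imaged at the last, a closed-form combination of the differential phase and two transverse phase gradients gives the gravity gradient in a single shot.
For ideal plane-wave pulses, this holds for arbitrary time-dependent rotations, translations and launch velocities.
With finite sources and delays, and a calibrated geometry, a $1$m instrument using $1\,\mu$K atoms and a tactical-grade inertial unit has a rotational bias below $6\E$ at rates up to $5\times10^{-2}\,\mathrm{s^{-1}}$, which is 700 times the earlier limit.
Its sensitivity to gyroscope errors is 2000 times below a lower bound for conventional readout, with or without beam steering.
The remaining noise is asymptotically Gaussian with a variance known from each shot, which leads to a bound on the map-matching position error.
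\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Without satellite signals, the position given by an inertial navigation system drifts and must be corrected from time to time. Comparing measured gravity gradients with a stored map is a passive way of doing so~\cite{Phillips}. Atom interferometers~\cite{Kasevich} suit this task, because two clouds sharing one laser beam reject the linear vibrations of the instrument~\cite{McGuirk,Stray}. They do not reject its rotation. A rate $\Omega$ about an axis perpendicular to the baseline adds $\Omega^2$ to the measured gradient, so that $10^{-4}\,\mathrm{s^{-1}}$ already mimics a map feature of $10\E$ ($1\E=10^{-9}\,\mathrm{s^{-2}}$).

Lellouch and Holynski~\cite{LH} examined the consequences by coupling a microscopic sensor simulation to a particle filter. They identified biased, non-Gaussian rotational errors as the main obstacle to map matching. For the tilt $\alpha$ and the transverse rotation, they arrived at the requirements
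\begin{equation}
\alpha<3.3^\circ,\quad \Omega<7\times10^{-5}\,\mathrm{s^{-1}},\quad \dot\Omega<7\times10^{-4}\,\mathrm{s^{-2}},
\label{eq:old}
\end{equation}
and they left operation without a gimbal to future work.

Several techniques address rotation. Counter-rotating the beam restores the fringe contrast~\cite{Lan,Trimeche,Darmagnac}. Correction with classical inertial sensors has recently given accurate strapdown gravimetry on a motion simulator~\cite{Bidel}, and a strapdown gravimeter has been used to navigate at sea~\cite{Everitt}. In a gradiometer, both steering and correction leave an error of first order in the gyroscope error, as we recall below. Double-loop sequences cancel the leading Coriolis phase at constant rate~\cite{Dubetsky,Perrin}.

Closer to our approach are schemes in which the atoms measure the rotation. Carraz \textit{et al.}~\cite{Carraz} proposed to do this in a satellite gradiometer, using clouds with different transverse velocities. Point-source interferometry reads a rate from spatial fringes~\cite{Dickerson,Hoth,Chen,Avinadav}. Stolzenberg \textit{et al.}~\cite{Stolzenberg} measured a rate and an angular acceleration with an array of condensates. They inferred the rate from the axial phase difference, which also carries the gradient, and suggested classical sensors to separate the two. These schemes describe the motion by a rate, or by a rate and its derivative. On a ship rolling at $5\times10^{-2}\,\mathrm{s^{-1}}$, such a description must reproduce the centrifugal term to four parts per million, vibrations included.

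In this paper, we dispense with any description of the motion. We combine point sources with a small array, and make release and detection coincide with the outer pulses. The measured phases then obey an algebraic identity in which the orientations of the sensor cancel and the gravity gradient remains. The hardware ingredients are those of Refs.~\cite{Dickerson,Stolzenberg}. The identity and the resulting operating range are, to our knowledge, new. All results are analytical, and the numbers quoted are evaluations of the formulas given.

Section~\ref{sec:model} sets out the model and states the identity. Section~\ref{sec:meas} gives the noise and residual errors on a moving platform, and Sec.~\ref{sec:MM} carries them through to a position fix. Section~\ref{sec:disc} presents the new requirements and the limits of the analysis. The derivations are in the appendices.

\section{A rotation-free model for a cold-atom gravity gradiometer}
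\label{sec:model}

\subsection{Physics of a rotating gradiometer}
\label{sec:physics}

We work in an inertial frame, so that the rotation of the Earth counts as part of the sensor motion. A $\pi/2$--$\pi$--$\pi/2$ Raman sequence is applied at times $t_1=-T$, $t_2=0$ and $t_3=T$. We take the pulses to be instantaneous, of exact area, and with plane wavefronts. The atoms do not interact, and between pulses they obey
\begin{equation}
\ddot\rbf=\mathbf{g}_0(t)+\Gamma(t)\,\rbf ,
\label{eq:eom}
\end{equation}
where the symmetric tensor $\Gamma$ is the gravity gradient. We denote by $G$ an upper bound on its operator norm. On Earth, $G\approx3300\E$.

The sensor is a rigid body with arbitrary position and arbitrary orientation $R(t)$. The effective wavevector of pulse $i$ is $\kbf_i=k\nbf_i$, where $\nbf_i=R_i\ez$ and $R_i=R(t_i)$. Two stations, A and B, are separated by $b\ez$ in the sensor frame.

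In a conventional gradiometer, one cloud is released at rest at each station and only total populations are detected. Suppose that the sensor turns steadily at a transverse rate $\Omega$, while the beam is steered backwards at a known rate $\Omega_c$, possibly zero. To leading order the differential phase is
\begin{equation}
\Delta\Phi_{\rm conv}=kbT^2\,(\Gamma_{zz}+\Omega^2-\Omega_c^2).
\label{eq:conv}
\end{equation}
Let a gyroscope report the rate to within $\delta\Omega$. Any estimate of $\Gamma_{zz}$ formed from this phase and that reading has a worst-case error of at least
\begin{equation}
2\,\Omega\,\delta\Omega
\label{eq:lower}
\end{equation}
[see Appendix~\ref{app:conv}]. This holds whatever the steering and the post-processing, so doing better requires further data from the atoms.

\subsection{Measurement concept and implementation}
\label{sec:concept}

We make three changes. Each station holds three small sources, on a triangle perpendicular to the beam. The atoms are released at the first pulse. Their positions and internal states are recorded at the last pulse.

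A free-fall trajectory passing through $\rbf_i$ at time $t_i$ has the phase
\begin{equation}
\Phi=\phi_L+\kbf_1\cdot\rbf_1-2\kbf_2\cdot\rbf_2+\kbf_3\cdot\rbf_3,
\label{eq:phase}
\end{equation}
where $\phi_L$ collects the laser phases and is the same for all atoms. We label the trajectory by its two end points. Since Eq.~\eqref{eq:eom} is linear, $\rbf_2=X\rbf_1+Y\rbf_3+\mathbf{c}$, with matrices $X,Y$ and a vector $\mathbf{c}$ common to all atoms. Let $\sbf$ be the starting point and $\xbf$ the detection point, each in sensor coordinates at the corresponding time. Then
\begin{equation}
\Phi=\Phi_0+k\,(\pbf\cdot\sbf+\qbf\cdot\xbf),
\label{eq:endpoints}
\end{equation}
with a common phase $\Phi_0$ and
\begin{equation}
\pbf=\ez-2R_1^{\top}X^{\top}\nbf_2,\qquad
\qbf=\ez-2R_3^{\top}Y^{\top}\nbf_2 .
\label{eq:pq}
\end{equation}
The initial velocity no longer appears, and translations of the sensor enter only through $\Phi_0$. Appendix~\ref{app:quantum} shows that Eq.~\eqref{eq:endpoints} is the phase of the observed fringes in a full quantum treatment, recoil included, and gives the correction for finite source size.

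One shot provides three quantities. The wavevector of the fringes across each cloud gives the transverse part $\qbf_\perp$. The relative phases of the three clouds of a station then give $\pbf_\perp$. Finally, comparing the two stations at corresponding points, $(\sbf,\xbf)$ and $(\sbf+b\ez,\xbf+b\ez)$, gives a differential phase $\Delta\Phi$, and hence
\begin{equation}
y\equiv\frac{\Delta\Phi}{kb}=p_z+q_z .
\end{equation}
The vibration phase $\Phi_0$ drops out, and no ellipse has to be fitted across shots.

These quantities are not independent. By Eq.~\eqref{eq:pq}, $\pbf$ and $\qbf$ lie on spheres centred at $\ez$. Without a gradient, $X=Y=I/2$ and both spheres have unit radius, because rotating a wavevector does not change its length. A gradient acts like a change in the length of the central wavevector, a fact used by Roura to compensate it~\cite{Roura}. Rotation therefore moves $\pbf$ and $\qbf$ along the spheres, while gravity changes the radius. Solving for the radius gives our main result, the estimator
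\begin{equation}
\hat\gamma=\frac{1}{T^2}\left[y-\frac{y^2}{4}-\frac{p_\perp^2+q_\perp^2}{2}-\frac{(p_\perp^2-q_\perp^2)^2}{4(2-y)^2}\right].
\label{eq:main}
\end{equation}

If $\Gamma$ is constant during the shot, then exactly
\begin{equation}
\hat\gamma=\nbf_2\cdot\frac{\tanh^2(T\sqrt{\Gamma})}{T^2}\,\nbf_2
=\nbf_2\cdot\Gamma\nbf_2+O(G^2T^2).
\label{eq:exact}
\end{equation}
If $\Gamma$ varies, the quantity measured is the weighted average
\begin{equation}
\bar\gamma=\frac1{T^2}\int_{-T}^{T}(T-|t|)\;\nbf_2\cdot\Gamma(t)\nbf_2\;dt,
\end{equation}
and the error satisfies
\begin{equation}
|\hat\gamma-\bar\gamma|\le 2G^2T^2+\tfrac12\,G\,|p_\perp^2-q_\perp^2| .
\label{eq:bound}
\end{equation}
Equations~\eqref{eq:exact} and~\eqref{eq:bound} are proved in Appendix~\ref{app:identity}. They require only that $GT^2\le0.1$ and that consecutive beam directions differ by at most $45^\circ$. The rotation may change axis, reverse or contain vibrations of any frequency. In the absence of a gradient, $\hat\gamma$ vanishes identically for all such motions.

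\section{Quantum sensing of gravity gradients along arbitrary platform trajectories}
\label{sec:meas}

\subsection{Navigation scenarios}

We consider every motion whose angular velocity is at most $\Omega$ in magnitude, and take $\Omega=5\times10^{-2}\,\mathrm{s^{-1}}$ as the reference value. An example is a roll of amplitude $3.6^\circ$ and period $8$s. For all these motions $p_\perp$ and $q_\perp$ are at most $\Omega T$, up to terms of order $GT^2\sim10^{-8}$.

The vehicle carries one of the two inertial measurement units (IMUs) of Ref.~\cite{LH}. At the reference rate, the gyroscope bias and scale-factor error add up to $\delta\Omega\approx10^{-4}\,\mathrm{s^{-1}}$ for the tactical grade ($10^\circ$/h, 1000ppm). They add up to $2.6\times10^{-7}\,\mathrm{s^{-1}}$ for the platform grade ($0.0023^\circ$/h, 5ppm).

\subsection{Quantum sensor specifications}

We keep the parameters of Ref.~\cite{LH}: $^{87}$Rb with $k=1.61\times10^7\,\mathrm{m^{-1}}$, $b=1$m, $T=50$ms, and $N=10^5$ atoms per station. The temperature is $1\,\mu$K, the warmer of the two values used there, and the velocity spread is $\sigma_v=9.8$mm/s.

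The atoms of a station are shared equally between three Gaussian sources of rms width $\sigma_0=10\,\mu$m, such as optical dipole traps. These form an equilateral triangle of circumradius $r_s=3$mm, so their positions have a variance $\sigma_s^2=r_s^2/2$ along each transverse axis. At detection each cloud has width $\sigma_f=(\sigma_0^2+4\sigma_v^2T^2)^{1/2}=0.98$mm. We allow a total delay $\tau=50\,\mu$s, made up of the time from release to the first pulse and the time from the last pulse to the image.

\subsection{Quantum measurements}
\label{sec:results}

\paragraph*{Contrast and noise -}
The contrast of the total populations, $\exp(-2k^2\sigma_v^2\Omega^2T^4)$ at steady rotation, would fall to $1/\e$ at $1.8\times10^{-3}\,\mathrm{s^{-1}}$. As in any point-source interferometer~\cite{Dickerson,Hoth}, the contrast of the spatial fringes is limited by the source size instead:
\begin{equation}
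C\ge\exp(-k^2\sigma_0^2|\pbf|^2/2).
\end{equation}
For large $N$, projection noise gives $\hat\gamma$ a Gaussian error of variance [see Appendix~\ref{app:noise}]
\begin{equation}
\sigma_\gamma^2=\frac{2\nu}{N(kbT^2)^2}\left[1+\frac{b^2p_\perp^2}{4\sigma_s^2}+\frac{b^2|\wbf|^2}{4\sigma_f^2}\right].
\label{eq:noise}
\end{equation}
Here $\nu=2/C^2-1/2$ and $\wbf=\qbf_\perp-\pbf_\perp+\Delta\dbf/b$, where $\Delta\dbf$ is the difference between the drifts of the clouds at the two stations. Every term is measured in the shot itself. For atoms released at rest in the sensor, $|\wbf|\le2\Omega T$ to first order.

Table~\ref{tab:noise} gives the resulting values. At the reference rate, a centrifugal term of $2.5\times10^6\E$ is removed at the cost of a factor 3.1 in noise. For comparison, an ideal stationary gradiometer with the same atom number, held at mid-fringe, has a projection noise of $111\E$ per shot.

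\begin{table}[t]
\caption{Centrifugal term, fringe contrast and single-shot noise from Eq.~\eqref{eq:noise}, for $p_\perp=\Omega T$ and $|\wbf|=2\Omega T$.}
\label{tab:noise}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\Omega$ ($\mathrm{s^{-1}}$) & $\Omega^2$ (E) & $C$ & $\sigma_\gamma$ (E)\\
\hline
0 & 0 & 1 & 136\\
0.01 & $1\times10^5$ & 0.997 & 154\\
0.02 & $4\times10^5$ & 0.987 & 201\\
0.05 & $2.5\times10^6$ & 0.922 & 424
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph*{Systematic errors -}
Four small terms remain at the reference rate. The right-hand side of Eq.~\eqref{eq:bound} is $0.01\E$. Squaring noisy estimates in Eq.~\eqref{eq:main} gives a bias below $0.04\E$. The correction for source size leaves less than $0.01\E$. The last term comes from the rotation during the delay $\tau$, which the fringes do not record. Taking this small angle from the IMU leaves at most
\begin{equation}
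\frac{\tau}{T}\,\Omega\,\delta\Omega
\label{eq:delay}
\end{equation}
[see Appendix~\ref{app:residual}]. This is $5\E$ for the tactical-grade unit. For any given gyroscope, it lies below the conventional limit~\eqref{eq:lower} by the factor $2T/\tau=2000$.

Table~\ref{tab:compare} compares the approaches. Its second row shows why the array is needed. With one source per station, the fringes give $\qbf_\perp$ but not $\pbf_\perp$. Assuming $p_\perp=q_\perp$, as for steady rotation, leaves the error $(p_\perp^2-q_\perp^2)/2T^2$. For a slowly varying rate this equals $-T\,\bm{\Omega}_\perp\cdot\dot{\bm{\Omega}}_\perp$, which is far too large.

\begin{table}[t]
\caption{Worst-case single-shot rotational error at $\Omega=5\times10^{-2}\,\mathrm{s^{-1}}$. Every row assumes ideal pulses and exactly known geometry. The second row is evaluated for an 8s roll.}
\label{tab:compare}
\begin{ruledtabular}
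\begin{tabular}{lc}
Method & Error (E)\\
\hline
No correction & $2.5\times10^6$\\
Point-source rate measurement only & $5\times10^4$\\
Conventional readout, tactical IMU & $\ge10^4$\\
Conventional readout, platform IMU & $\ge26$\\
This work, tactical IMU & $<6$\\
This work, platform IMU & $\approx0.1$
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph*{Calibration -}
Equation~\eqref{eq:main} presupposes that the source and image coordinates are known. A relative scale error $\kappa$ in the transverse coordinates changes $\hat\gamma$ by up to $2\kappa\Omega^2$. This is $5\E$ per ppm at the reference rate, and $0.2\E$ per ppm at $10^{-2}\,\mathrm{s^{-1}}$. Errors in $b$ and in $\sigma_0^2/\sigma_f^2$ also give terms quadratic in the rotation. A transverse offset $\delta x$ of one station's sources or image gives up to $\Omega\,\delta x/bT$, or $1\E$ per nm at the reference rate. This term is odd in the rotation, and jitter in $\delta x$ stays below the projection noise up to $0.4\,\mu$m.

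To first order, each static calibration error multiplies a known function of the data of the same shot, such as a component of $\qbf_\perp$ or a product of two components. These errors can therefore be fitted together with the position.

\section{Integration with a map-matching navigation filter}
\label{sec:MM}

Consider a fix based on $J$ shots and on $M$ candidate tracks, such as the particles of a filter. We label each candidate by its horizontal offset $\xibf$ from the inertial solution. For shot $j$, the candidate predicts the value $h_j(\xibf)=\nbf_2\cdot\Gamma_{\rm map}\nbf_2$, with $\nbf_2$ taken from the IMU. The full tensor $\Gamma_{\rm map}$ follows from an extended map of $\Gamma_{zz}$ through Laplace's equation.

In this way tilt becomes part of the prediction, and only the attitude error $\delta\alpha$ matters. For the mean field of the Earth, the prediction is $\Gamma_{zz}(1-\frac32\sin^2\alpha)$. Its error is $\frac32\Gamma_{zz}\sin(2\alpha)\,\delta\alpha$, which is $1.6\E$ per mrad at $\alpha=10^\circ$.

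Let $\xibf_*$ be the candidate closest to the true track. Following Sec.~\ref{sec:results}, we model the data as
\begin{equation}
\hat\gamma_j=h_j(\xibf_*)+\mathbf{a}\cdot\mathbf{f}_j+\beta_j+\sigma_jz_j .
\label{eq:data}
\end{equation}
The $z_j$ are independent standard normal variables, and $\sigma_j$ is given by Eq.~\eqref{eq:noise}. The vector $\mathbf{a}$ contains the unknown calibration errors and $\mathbf{f}_j$ their coefficients. We treat $\sigma_j$ and $\mathbf{f}_j$ as known, neglecting their own small measurement noise. The terms $\beta_j$, with $|\beta_j|\le\beta$, cover the residual sensor errors as well as errors in the map, the attitude and the candidate track.

We select the candidate $\hat\xibf$ by weighted least squares over $\xibf$ and $\mathbf{a}$. Let $D(\xibf)$ be the weighted rms difference between the predictions for $\xibf$ and $\xibf_*$, after removing the part that a change of $\mathbf{a}$ could explain. Suppose that the map distinguishes the candidates, in the sense that $D(\xibf)\ge\mu|\xibf-\xibf_*|$ for some $\mu>0$. Then, with probability at least $1-P$,
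\begin{equation}
|\hat\xibf-\xibf_*|\le\frac{2}{\mu}\left[\beta+\bar\sigma\sqrt{\frac{2\ln(M/P)}{J}}\right],
\label{eq:fix}
\end{equation}
where $\bar\sigma^{-2}=J^{-1}\sum_j\sigma_j^{-2}$ [see Appendix~\ref{app:MM}]. Some assumption on the map is unavoidable, and Ref.~\cite{OLeary} analyses when a track determines both coordinates.

The bound does not depend on the value of $\mathbf{a}$. Within the linear model, the calibration only has to stay constant during one fix, and the cost of fitting it is included in $\mu$. For every motion with rates up to $5\times10^{-2}\,\mathrm{s^{-1}}$, rotation contributes less than $6\E$ to $\beta$, and $\bar\sigma\le425\E$. With the tactical-grade unit and conventional readout, its contribution to the error of a shot can reach $10^4\E$. Replacing $P$ by $P/L$ makes Eq.~\eqref{eq:fix} hold for $L$ successive fixes at once, provided its hypotheses hold for each. The error at the fixes then grows at most as $\sqrt{\ln L}$.

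\section{Discussion}
\label{sec:disc}

For the same $10\E$ target on systematic errors, the requirements~\eqref{eq:old} are replaced by
\begin{eqnarray}
\Omega & < & 5\times10^{-2}\,\mathrm{s^{-1}},\nonumber\\
a_\perp & < & 0.5\,\mathrm{m\,s^{-2}},
\label{eq:new}
\end{eqnarray}
where $a_\perp$ is the transverse acceleration of the atoms in the sensor frame. The first condition is set by the delay, the source size and the acceptable noise. It is 700 times weaker than in Eq.~\eqref{eq:old}, or 500 times weaker than the value $10^{-4}\,\mathrm{s^{-1}}$ that follows from Eq.~\eqref{eq:conv}.

Angular acceleration and tilt enter only through the second condition, which keeps the atoms inside the beam. It reads $r_s+2\sigma_f+2a_\perp T^2<r_{\rm beam}$, and we have evaluated it for the 15mm beam diameter of Ref.~\cite{LH}. Taken separately, it allows $\dot\Omega=0.5\,\mathrm{s^{-2}}$ at 1m from the rotation axis, or a static tilt of $2.9^\circ$. The range of tilts is thus not extended with this beam and release at rest. It grows to $11^\circ$ with a 30mm beam. The same range is reached by launching the atoms sideways at $a_\perp T$ against a steady acceleration, which divides their excursion by four. Such a launch need not be accurate, since Eq.~\eqref{eq:main} holds for any initial velocity. In a conventional gradiometer without steering, a velocity mismatch $\delta v$ between the stations gives an error $2\Omega\,\delta v/b$, or $100\E$ per $\mu$m/s, even with a perfect gyroscope.

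The method moves the demands from the gimbal or gyroscope to the geometry of the instrument. At the highest rates, the geometry must be rigid and stable at the levels given in Sec.~\ref{sec:results}, and we have not shown that this can be achieved on a vehicle. Static gyroscope errors could also be fitted as in Sec.~\ref{sec:MM}. In that case Eqs.~\eqref{eq:lower} and~\eqref{eq:delay} apply to the fluctuating part of $\delta\Omega$, and their ratio is unchanged.

Our model is more general than the simulations of Ref.~\cite{LH} in its treatment of the motion, which is not frozen during a shot. It is less general in its treatment of the pulses. We have left out the Doppler detunings and intensity variations included there, and we have not rerun their trajectories or their filter. Like them, we neglect wavefront distortion, light shifts, magnetic fields and collisions. Any of these effects could imprint transverse phase gradients, and collisions matter more in small, dense sources. Evaluating Eq.~\eqref{eq:main} in a microscopic model that includes them is the natural next step.

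\section{Conclusion}
\label{sec:ccl}

We have shown that a single-axis atom gradiometer can separate gravity from arbitrary rotation in one shot, without a model of the motion. The separation rests on the fixed length of the laser wavevector, and becomes exact when the atoms are located at the first and last pulses. In the ideal-pulse model, it removes the rotational bias that obstructed map matching in Ref.~\cite{LH} and leaves noise of the kind that navigation filters assume. With microkelvin atoms and a tactical-grade IMU, the admissible rotation rate rises by nearly three orders of magnitude. The same identity applies to satellite gradiometers, where the orbital rotation must likewise be separated from the signal~\cite{Carraz,Trimeche}.

\appendix

\section{Position-resolved output of the interferometer}
\label{app:quantum}

We use the operator method of Refs.~\cite{Roura14,Kleinert}. Let $\hat\rbf_i$ be the Heisenberg position operator at $t_i$ for free fall. These operators are affine in the initial position and momentum, so their commutators are numbers. The two paths that end in the initial internal state are described by
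\begin{equation}
U_{\rm I}=\e^{-i\kbf_2\cdot\hat\rbf_2}\e^{i\kbf_1\cdot\hat\rbf_1},\qquad
U_{\rm II}=\e^{-i\kbf_3\cdot\hat\rbf_3}\e^{i\kbf_2\cdot\hat\rbf_2}.
\end{equation}
For the other port, both are multiplied on the left by $\e^{i\kbf_3\cdot\hat\rbf_3}$ and their relative sign is reversed. The densities in the two ports at $t_3$ are therefore
\begin{equation}
\mathcal{N}_\pm(\rbf)=\tfrac14[F_{\rm I}(\rbf)+F_{\rm II}(\rbf)]\pm\tfrac12\mathrm{Re}\,[\e^{i\phi_L}\mathcal{I}(\rbf)],
\end{equation}
where $F_{\rm I,II}$ are the normalised densities of the two paths and $\mathcal{I}(\rbf)=\langle U_{\rm II}^\dagger\,\delta(\rbf-\hat\rbf_3)\,U_{\rm I}\rangle$.

The Fourier transform of $\mathcal{I}$, at wavevector $\bm{\lambda}$, is
\begin{equation}
\big\langle \e^{-i\kbf_2\cdot\hat\rbf_2}\e^{i(\kbf_3+\bm{\lambda})\cdot\hat\rbf_3}\e^{-i\kbf_2\cdot\hat\rbf_2}\,\e^{i\kbf_1\cdot\hat\rbf_1}\big\rangle .
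\end{equation}
When $[A,B]$ is a number, $\e^A\e^B\e^A=\e^{2A+B}$. The first three factors thus equal $\e^{i\hat\Lambda}$, with $\hat\Lambda=(\kbf_3+\bm{\lambda})\cdot\hat\rbf_3-2\kbf_2\cdot\hat\rbf_2$. Setting $V=\e^{i\kbf_1\cdot\hat\rbf_1/2}$ and applying the same rule again,
\begin{equation}
\e^{i\hat\Lambda}V^2=V^\dagger(V\e^{i\hat\Lambda}V)V=V^\dagger\e^{i(\hat\Lambda+\kbf_1\cdot\hat\rbf_1)}V .
\end{equation}
The expectation value of the exponential of a linear operator equals the corresponding classical average over the Wigner function. The operator $V$ shifts the initial velocity by $\hbar\kbf_1/2m$. Inverting the Fourier transform gives exactly
\begin{equation}
\e^{i\phi_L}\mathcal{I}(\rbf)=F(\rbf)\,\big\langle\e^{i\Phi}\,\big|\,\rbf_3=\rbf\big\rangle .
\end{equation}
The conditional average is over classical free-fall trajectories drawn from the shifted Wigner function, $F$ is the density of their end points, and $\Phi$ is given by Eq.~\eqref{eq:phase}. Recoil thus moves the envelope $F$ and adds no phase to Eq.~\eqref{eq:endpoints}. The densities $F_{\rm I,II}$ are copies of $F$ displaced by $\pm\hbar T(\kbf_1-\kbf_2)/m$, up to gradient corrections. This is at most $1.5\,\mu$m here, which is negligible compared with $\sigma_f$.

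Now take a Gaussian source centred at $\sbf$, with uncorrelated position and velocity and any mean velocity. Then $\rbf_1$ and $\rbf_3$ are jointly Gaussian, with covariance blocks $\Sigma_{11}=\sigma_0^2I$, $\Sigma_{13}=\sigma_0^2I$ and $\Sigma_{33}=\sigma_f^2I$. The last two hold up to relative corrections of order $GT^2$. Given $\rbf_3$, the position $\rbf_1$ is Gaussian with mean $\bar\rbf_1+\eta(\rbf_3-\bar\rbf_3)$ and covariance $(1-\eta)\sigma_0^2I$, where $\eta=\sigma_0^2/\sigma_f^2\approx10^{-4}$. Averaging Eq.~\eqref{eq:endpoints} gives $\mathcal{N}_+-\mathcal{N}_-=FC\cos\varphi$, with
\begin{eqnarray}
\varphi&=&\Phi_0+k\,[\pbf\cdot\sbf+\qbf\cdot\xbf+\eta\,\pbf'\cdot(\xbf-\bar\xbf)],
\label{eq:fringe}\\
C&=&\exp[-k^2|\pbf|^2(1-\eta)\sigma_0^2/2].
\end{eqnarray}
Here $\bar\xbf$ is the observed centre of the cloud and $\pbf'=R_3^\top R_1\pbf$. The last term in Eq.~\eqref{eq:fringe} extends the known finite-size shift of the fringe frequency~\cite{Hoth,Avinadav} to arbitrary motion. Densities from different sources add.

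Full three-dimensional imaging is not needed. Integrating the Gaussian cloud along $z$ replaces $x_z$ by $\bar x_z$ in Eq.~\eqref{eq:fringe}, and lowers the contrast by only $0.1\%$ at the reference rate. An axial image and the axial centre of each cloud are sufficient, with $q_z\simeq q_\perp^2/2$ used to refer the phases to corresponding points.

\section{Derivation of the estimator and its errors}

\subsection{Proof of Eqs.~\eqref{eq:exact} and~\eqref{eq:bound}}
\label{app:identity}

\paragraph{Algebraic identity:}
Define $\rho_1=|2X^\top\nbf_2|$ and $\rho_3=|2Y^\top\nbf_2|$, and write $u_1=1-p_z$ and $u_3=1-q_z$. Rotations preserve length, so Eq.~\eqref{eq:pq} gives
\begin{equation}
\rho_1^2=u_1^2+p_\perp^2,\qquad \rho_3^2=u_3^2+q_\perp^2 .
\end{equation}
Let $S=u_1+u_3=2-y$, $W=q_\perp^2-p_\perp^2$ and $Z=\rho_1^2-\rho_3^2$. Subtracting the two relations gives $u_1-u_3=(Z+W)/S$. Adding them gives
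\begin{equation}
\frac{\rho_1^2+\rho_3^2}{2}=\frac{S^2}{4}+\frac{(Z+W)^2}{4S^2}+\frac{p_\perp^2+q_\perp^2}{2}.
\end{equation}
Since $1-S^2/4=y-y^2/4$, Eq.~\eqref{eq:main} becomes
\begin{equation}
\hat\gamma T^2=1-\frac{\rho_1^2+\rho_3^2}{2}+\frac{Z(Z+2W)}{4S^2}.
\label{eq:alg}
\end{equation}
We check below that $S>1$.

\paragraph{Constant gradient:}
Solutions of $\ddot\rbf=\Gamma\rbf$ satisfy $\rbf(-T)+\rbf(T)=2\cosh(T\sqrt\Gamma)\,\rbf(0)$, where the matrix function is defined by its power series in $\Gamma$. Hence $2X=2Y=\mathrm{sech}(T\sqrt\Gamma)$, which is symmetric. It follows that $Z=0$ and $\rho_1^2=\nbf_2\cdot\mathrm{sech}^2(T\sqrt\Gamma)\,\nbf_2$. Equation~\eqref{eq:alg} then gives Eq.~\eqref{eq:exact}.

\paragraph{Time-dependent gradient:}
Set $\epsilon=GT^2\le0.1$. We have $X=X(0)$, where $\ddot X=\Gamma X$ with $X(-T)=I$ and $X(T)=0$. Equivalently,
\begin{equation}
X(t)=\ell(t)I-\int_{-T}^T K(t,t')\,\Gamma(t')X(t')\,dt',
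\label{eq:green}
\end{equation}
with $\ell(t)=(1-t/T)/2$ and $K=(T+t_<)(T-t_>)/2T$. Here $t_<$ and $t_>$ are the smaller and larger of $t,t'$. The kernel is non-negative and $\int K\,dt'\le T^2/2$. The right-hand side is therefore a contraction with constant $\epsilon/2$. The solution exists, is unique, and obeys
\begin{equation}
\|X(t)-\ell(t)I\|\le\frac{\epsilon/2}{1-\epsilon/2}\le0.53\,\epsilon .
\end{equation}
Setting $t=0$ in Eq.~\eqref{eq:green}, and treating $Y$ in the same way, we find
\begin{equation}
2X=I-\tfrac12T^2\Gamma_1-B_1,\qquad 2Y=I-\tfrac12T^2\Gamma_3-B_3,
\end{equation}
with $\|B_i\|\le0.53\,\epsilon^2$ and
\begin{equation}
\Gamma_{1,3}=\frac1{T^2}\int_{-T}^T(T-|t|)\left(1\mp\frac tT\right)\Gamma(t)\,dt .
\end{equation}
Both weights are non-negative and integrate to one. Thus $\|\Gamma_i\|\le G$, and $2X$ and $2Y$ lie within $0.56\,\epsilon$ of $I$. With $\gamma_i=\nbf_2\cdot\Gamma_i\nbf_2$, expanding the squared norm gives
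\begin{equation}
|\rho_i^2-1+T^2\gamma_i|\le1.06\,\epsilon^2+(0.56\,\epsilon)^2\le1.4\,\epsilon^2 .
\end{equation}
Next, $(\gamma_1+\gamma_3)/2=\bar\gamma$. Also $|\gamma_1-\gamma_3|\le2G/3$, because $\int(T-|t|)|t|\,dt=T^3/3$. Therefore $|Z|\le2\epsilon/3+2.8\,\epsilon^2\le\epsilon$.

Finally, $u_1=\nbf_1\cdot2X^\top\nbf_2\ge\cos45^\circ-0.56\,\epsilon>1/2$, and likewise for $u_3$, so $S>1$. Inserting these bounds in Eq.~\eqref{eq:alg},
\begin{equation}
T^2|\hat\gamma-\bar\gamma|\le1.4\,\epsilon^2+\tfrac14\epsilon(\epsilon+2|W|)\le2\epsilon^2+\tfrac12\epsilon|W|,
\end{equation}
which is Eq.~\eqref{eq:bound}.

\subsection{Projection noise}
\label{app:noise}

\paragraph{Fringe identification:}
We assume that each cloud spans several fringes. At rates of a few $10^{-3}\,\mathrm{s^{-1}}$ or less, this requires a known phase gradient to be added at the last pulse~\cite{Sugarbaker}. Doing so adds a known linear function of $\xbf$ to Eq.~\eqref{eq:fringe}, which is subtracted.

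The IMU fixes the overall sign of the phases. It also fixes the multiples of $2\pi$ between the clouds of a station. This requires $(\pbf+\qbf)_\perp$ to within $\pi/(\sqrt3\,kr_s)=3.8\times10^{-5}$, whereas the tactical-grade error is $2T\delta\Omega=10^{-5}$. The multiple of $2\pi$ in $\Delta\Phi$ is fixed by knowing the gradient to within $\pi/kbT^2=7.8\times10^4\E$.

\paragraph{Variance:}
Each atom gives an outcome $\pm1$ with mean $C\cos\varphi$ and variance $1-C^2\cos^2\varphi$. The phase $\varphi$ is linear in the unknown parameters, with a coefficient vector $\mathbf{b}_a$ for atom $a$. For large $N$, a least-squares fit has Gaussian errors with covariance $\nu\,(\sum_a\mathbf{b}_a\mathbf{b}_a^\top)^{-1}$, where
\begin{equation}
\nu=\frac{\langle C^2\sin^2\!\varphi\,(1-C^2\cos^2\!\varphi)\rangle}{\langle C^2\sin^2\!\varphi\rangle^2}=\frac2{C^2}-\frac12
\end{equation}
and the averages run over a fringe.

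In computing the noise we neglect $\eta$ and the overlap of neighbouring clouds, which are $5.3\,\sigma_f$ apart. We take the three clouds of a station to drift by the same vector, $\dbf_A$ or $\dbf_B$, and set $\Delta\dbf=\dbf_B-\dbf_A$. With $\zeta=-1/2$ at A and $+1/2$ at B,
\begin{equation}
\varphi=\varphi_c+\zeta\,\Psi+k(\pbf+\qbf)_\perp\!\cdot\sbf_\perp+k\,\qbf\cdot(\xbf-\bar\xbf),
\end{equation}
where $\varphi_c$ is a common phase and $\Psi=\Delta\Phi+k\,\qbf\cdot\Delta\dbf$. The variables $1$, $\zeta$, $\sbf_\perp$ and $\xbf-\bar\xbf$ are mutually orthogonal over the $2N$ atoms, so the errors of their coefficients are independent. The variance of $\Psi$ is $2\nu/N$. Each component of $(\pbf+\qbf)_\perp$ has variance $\nu/2Nk^2\sigma_s^2$, and each component of $\qbf$ has variance $\nu/2Nk^2\sigma_f^2$.

To leading order in $\Omega T$, Eq.~\eqref{eq:main} gives $T^2\delta\hat\gamma=\delta y-\pbf_\perp\!\cdot\delta\pbf_\perp-\qbf_\perp\!\cdot\delta\qbf_\perp$. In terms of the independent errors, this is
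\begin{equation}
T^2\delta\hat\gamma=\frac{\delta\Psi}{kb}-\pbf_\perp\!\cdot\delta(\pbf+\qbf)_\perp-\wbf\cdot\delta\qbf .
\label{eq:prop}
\end{equation}
Adding the three variances yields Eq.~\eqref{eq:noise}.

To evaluate $\wbf$, let the transverse vector $\thbf(t)$ describe the beam direction relative to $\nbf_2$, with $\thbf_i=\thbf(t_i)$. To first order, $\pbf_\perp=\thbf_1$ and $\qbf_\perp=\thbf_3$. Release at rest in the sensor gives $\Delta\dbf=b(\thbf_1+2T\dot\thbf_1-\thbf_3)$. Hence $\wbf=2T\dot\thbf_1$ and $|\wbf|\le2\Omega T$.

The term quadratic in the errors is $-(|\delta\pbf_\perp|^2+|\delta\qbf_\perp|^2)/2T^2$. Its mean has magnitude
\begin{equation}
\frac{\nu}{2Nk^2T^2}\left(\frac1{\sigma_s^2}+\frac2{\sigma_f^2}\right)<0.04\E .
\end{equation}

The Fisher information on $\varphi$ from one atom is $C^2\sin^2\!\varphi/(1-C^2\cos^2\!\varphi)\le C^2$. At given contrast, the Cram\'er--Rao bound is therefore at least Eq.~\eqref{eq:noise} with $\nu$ replaced by $1/C^2$. No unbiased analysis of these fringe phases can improve $\sigma_\gamma$ by more than a factor $\sqrt2$.

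\subsection{Residual systematic effects}
\label{app:residual}

\paragraph{Source size:}
Fitting Eq.~\eqref{eq:fringe} requires the relative orientation $R_3^\top R_1$, but only in the term proportional to $\eta$. An error of angle $\chi$ in this orientation shifts the fitted $\qbf$ by at most $\eta|\pbf|\chi$, and leaves the phases at the cloud centres unchanged. By Eq.~\eqref{eq:prop}, the first-order effect on $\hat\gamma$ is at most $\eta|\pbf||\wbf|\chi/T^2\le2\eta\Omega^2\chi$. For $\chi=2T\delta\Omega=10^{-5}$, this is $0.005\E$.

\paragraph{Delays:}
Let release occur at $-T-\tau_1$ and detection at $T+\tau_3$, with $\tau=\tau_1+\tau_3$ and $\lambda_i=\tau_i/(2T+\tau)$. We label these two instants by $r$ and $f$. To isolate the rotational error, we set $\Gamma=0$ and work to second order in the angles. Up to terms common to all atoms,
\begin{eqnarray}
\Phi/k&=&(\nbf_1-\nbf_2)\cdot\rbf_1+(\nbf_3-\nbf_2)\cdot\rbf_3,\nonumber\\
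\rbf_1&=&(1-\lambda_1)\rbf_r+\lambda_1\rbf_f,\nonumber\\
\rbf_3&=&\lambda_3\rbf_r+(1-\lambda_3)\rbf_f ,
\end{eqnarray}
with $\nbf_i-\nbf_2=(\thbf_i,-\theta_i^2/2)$. We collect the coefficients of $\rbf_r$ and $\rbf_f$, and project each on the sensor axes at its own time. This gives
\begin{eqnarray}
\pbf_\perp&=&\thbf_1+\bm{\psi},\qquad \qbf_\perp=\thbf_3-\bm{\psi},\nonumber\\
y&=&\pbf_\perp\!\cdot\thbf_r+\qbf_\perp\!\cdot\thbf_f-\tfrac12(\theta_1^2+\theta_3^2),
\end{eqnarray}
where $\bm{\psi}=\lambda_3\thbf_3-\lambda_1\thbf_1$. Equation~\eqref{eq:main} then returns
\begin{equation}
\hat\gamma T^2=\pbf_\perp\!\cdot(\thbf_r-\thbf_1)+\qbf_\perp\!\cdot(\thbf_f-\thbf_3)-|\bm{\psi}|^2 .
\end{equation}
We subtract this expression from the estimator. Its last term follows from the measured $\pbf_\perp$ and $\qbf_\perp$. The two angle increments are supplied by the IMU, with errors of at most $\tau_1\delta\Omega$ and $\tau_3\delta\Omega$. Since $p_\perp,q_\perp\le\Omega T$ to leading order in $\tau/T$, the remainder is bounded by Eq.~\eqref{eq:delay}.

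\subsection{Limit of conventional readout}
\label{app:conv}

Measure the time $t$ from release, in the inertial frame aligned with the sensor at that instant. Clouds released at rest in the sensor have an axial separation $b(1+\Gamma_{zz}t^2/2)$ and a transverse separation $b\Omega t$. The steered beam makes an angle $(\Omega-\Omega_c)t$ with the $z$ axis. To second order in $t$, the projection of the separation on the beam is $b$ times
\begin{equation}
1+\tfrac12\Gamma_{zz}t^2-\tfrac12(\Omega-\Omega_c)^2t^2+\Omega(\Omega-\Omega_c)t^2 .
\end{equation}
Its second difference over the three pulses gives Eq.~\eqref{eq:conv}.

The coefficient of $\Omega^2$ is half that in Appendix~B of Ref.~\cite{LH}. There, the centrifugal term is counted both through the separation of the clouds and through the differential acceleration of the stations. In a single sensor frame only one of these terms is present.

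Suppose now that the gyroscope reads $\Omega$. The true rates $\Omega\pm\delta\Omega$ are both compatible with this reading. Combined with gradients $\Gamma_0\mp2\Omega\,\delta\Omega$, they give the same phase for any $\Omega_c$. An estimator returns the same value in both cases, so in one of them it errs by at least $2\Omega\,\delta\Omega$.

\section{Map matching by weighted least squares}
\label{app:MM}

The argument is the standard one for least squares over a finite set. For sequences indexed by the shots, define
\begin{equation}
\langle A,B\rangle=\frac{\bar\sigma^2}{J}\sum_j\frac{A_jB_j}{\sigma_j^2},
\end{equation}
whose weights sum to one. Let $\Pi$ be the orthogonal projector that removes all sequences of the form $\mathbf{a}\cdot\mathbf{f}_j$. After minimising over $\mathbf{a}$, the selected candidate minimises $\|\Pi(\hat\gamma-h(\xibf))\|$.

Write $H_{\xibf}=\Pi[h(\xibf)-h(\xibf_*)]$, so that $D(\xibf)=\|H_{\xibf}\|$, and let $e_j=\beta_j+\sigma_jz_j$. By Eq.~\eqref{eq:data}, a candidate can fit at least as well as $\xibf_*$ only if $\|\Pi e-H_{\xibf}\|^2\le\|\Pi e\|^2$. This is equivalent to
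\begin{equation}
D(\xibf)^2\le2\langle H_{\xibf},e\rangle .
\end{equation}
By the Cauchy--Schwarz inequality, the $\beta_j$ contribute at most $D(\xibf)\beta$ to the inner product. The noise contributes a centred Gaussian variable of variance $D(\xibf)^2\bar\sigma^2/J$. This variable exceeds $\sqrt{2\ln(M/P)}$ standard deviations with probability at most $P/M$. A union bound over the $M$ candidates shows that, with probability at least $1-P$,
\begin{equation}
D(\hat\xibf)\le2\beta+2\bar\sigma\sqrt{2\ln(M/P)/J}.
\end{equation}
Together with $D(\hat\xibf)\ge\mu|\hat\xibf-\xibf_*|$, this gives Eq.~\eqref{eq:fix}.

\end{document}
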